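\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{\bf Three-monomial Diophantine equations in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grechuk, Grechuk and Wilcox gave an algorithm for Diophantine equations with three monomials in two variables. We extend it to any number of variables, apart from two explicit classes of equations. Assuming the $abc$ conjecture and the finiteness of certain Tate--Shafarevich groups, we solve these classes as well. There are two main ingredients. The first is that every quadratic polynomial without a local obstruction takes infinitely many powerful values. The second is an effective solution of the generalized Fermat equations of signature $(2,4,6)$. For random exponents, the unconditional algorithm applies to at least $86.8\%$ of the equations in three variables.
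\end{abstract}

\section{Introduction}

Since Hilbert's tenth problem has a negative answer, algorithms for Diophantine equations can exist only for restricted classes. One may bound the degree, as in the theorem of Grunewald and Segal \cite{GS} on quadratic equations. One may bound the number of variables, as in Baker's work \cite{Ba} on superelliptic curves. One may also bound the number of monomials. Two monomials present no difficulty, whereas three already allow Fermat's equation.

The main theorem of Grechuk, Grechuk and Wilcox \cite{GGW} is an algorithm for all three-monomial equations in two variables. For more variables, they reduced the problem to equations whose monomials have no variable in common. They also found a sufficient condition for the reduced equations to be easy, which held in their experiments for about $20\%$ of the equations in three variables. They identified two obstacles to going further: generalized Fermat equations, and equations such as $Au^3v^2+Bw^k+C=0$, which involve powerful numbers.

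In this work, we attach to a three-monomial equation in any number of variables a \emph{signature}, computed from its exponents. Our main result, Theorem \ref{th:main}, is an algorithm for all equations outside two classes defined by the signature. It contains the two-variable theorem, and it removes part of each of the two obstacles.

For the equations involving powerful numbers, we prove a local-global principle. McDaniel \cite{McD} and Mollin and Walsh \cite{MW} wrote every non-zero integer as a difference of powerful numbers in infinitely many ways. De Koninck, Doyon and Luca \cite{DDL} showed that $x^2+k$ is powerful infinitely often for most integers $k$. We prove this for every $k$, and more generally for every quadratic polynomial without a local obstruction.

For generalized Fermat equations, we make the finiteness theorem of Darmon and Granville \cite{DG} effective in signature $(2,4,6)$, for all coefficients. The strategy is that of von K\"anel \cite{vK} and Alp\"oge \cite{Al}, who bound heights by means of modularity. Alp\"oge treated the curves $x^6+4y^3=a^2$ in this way.

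We do not obtain an unconditional algorithm for all three-monomial equations. Theorem \ref{th:cond} gives one under standard conjectures, and shows that the $abc$ conjecture alone makes Hilbert's tenth problem decidable for three monomials. We also prove the limit of $100\%$ observed empirically in \cite{GGW}, with exact formulas.

Section \ref{sec:gen} defines the signature and states the main results. Sections \ref{sec:pow} and \ref{sec:fermat} supply the two ingredients. Section \ref{sec:alg} assembles the algorithm and discusses examples and random equations. Section \ref{sec:concl} lists what remains open.

\section{General three-monomial equations}\label{sec:gen}

\subsection{The signature of an equation}

Let $\N=\{0,1,2,\dots\}$, and let $v_p$ be the $p$-adic valuation. We study
\begin{equation}\label{eq:main}
a\prod_{i=1}^n x_i^{\alpha_i}+b\prod_{i=1}^n x_i^{\beta_i}+c\prod_{i=1}^n x_i^{\gamma_i}=0,
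\end{equation}
with non-zero integer coefficients and exponents in $\N$. Solutions with a zero coordinate satisfy an equation with at most two monomials, and are described in \cite{GGW}. We call the other solutions \emph{non-trivial}. To \emph{solve} \eqref{eq:main} will mean to decide whether it has infinitely many non-trivial integer solutions, and to list them if it does not. The description of infinite solution sets is discussed after the proof of Theorem \ref{th:main}.

Let $\Gamma=\Z^3/\Z(1,1,1)$. Let $e_1,e_2,e_3\in\Gamma$ be the classes of the standard basis vectors, and let $u_i$ be the class of $(\alpha_i,\beta_i,\gamma_i)$. Put
$$
\Sigma=\N u_1+\dots+\N u_n,\qquad \Sigma_j=\{m\in\N: me_j\in\Sigma\}\quad (j=1,2,3).
$$
For instance, $m\in\Sigma_3$ means that $\sum\alpha_iz_i=\sum\beta_iz_i=\sum\gamma_iz_i-m$ is solvable in $\N$. Let $m_j$ be the least positive element of $\Sigma_j$, and let $g_j$ be the greatest common divisor of $\Sigma_j$. If $\Sigma_j=\{0\}$, put $m_j=g_j=\infty$. We call $(m_1,m_2,m_3)$ the \emph{signature}, and set
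$$
\chi=\frac1{m_1}+\frac1{m_2}+\frac1{m_3}-1,\qquad \chi^*=\frac1{g_1}+\frac1{g_2}+\frac1{g_3}-1\ \geq\ \chi .
$$
The numbers $m_j$ and $g_j$ are analogues of the two kinds of orbifold multiplicity studied by Campana \cite{Cam}. We call \eqref{eq:main} \emph{projective} if all three $m_j$ are finite, \emph{affine} if exactly two are, and \emph{degenerate} otherwise. The sufficient condition of \cite{GGW} says that some $m_j$ equals $1$.

\begin{theorem}\label{th:main}
There is an algorithm that solves every equation \eqref{eq:main}, in any number of variables, which is
\begin{itemize}
\item[(a)] degenerate; or
\item[(b)] affine, with $\chi\geq0$ or $\chi^*<0$; or
\item[(c)] projective, with $\chi>0$; or
\item[(d)] projective, with a signature that, in some order, is divisible term by term by $(2,6,6)$, $(3,4,4)$ or $(3,6,6)$.
\end{itemize}
\end{theorem}

Every equation in two variables falls under (a) or (b). Indeed, if $u_1,u_2$ are linearly dependent, the equation is degenerate. Otherwise $\Sigma$ is the intersection of a lattice with a strictly convex cone. Then the equation is not projective and each $\Sigma_j$ has a single generator, so $\chi=\chi^*$.

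\begin{theorem}\label{th:cond}
Assume that there are constants $\kappa<6/5$ and $C$ such that
\begin{equation}\label{eq:abc}
\max_j|A_j|\leq C\operatorname{rad}(A_1A_2A_3)^{\kappa}
\end{equation}
for all coprime non-zero integers with $A_1+A_2+A_3=0$. Then there is an algorithm that decides whether a three-monomial equation has an integer solution. If, in addition, the elliptic curves over $\Q$ with $j$-invariant $0$ or $1728$ have finite Tate--Shafarevich groups, then there is an algorithm that solves every equation \eqref{eq:main}.
\end{theorem}

\subsection{Reduction to the values of the monomials}

Changing the signs of the variables affects only the signs of $a,b,c$. Hence it suffices to find the \emph{positive} solutions, and we may assume that $a,b,c$ are not all of the same sign.

We use the following standard fact. The solutions in $\N^r$ of a system of linear equations with integer coefficients form a set $F+\N h_1+\dots+\N h_s$. Here $F$ is finite, the non-zero vectors $h_l$ generate the solutions of the homogeneous system, and all these data are computable. In particular, we can compute generators of each $\Sigma_j$.

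The \emph{value} of a positive solution is the point $A=(A_1:A_2:A_3)\in\mathbb P^2(\Q)$ whose coordinates are the three monomials. Let $V$ be the set of values. For a point $A$ with non-zero coordinates, let $v_p(A)\in\Gamma$ be the class of $(v_p(A_1),v_p(A_2),v_p(A_3))$. Put $w_p=v_p(a:b:c)$.

\begin{lemma}\label{le:value}
Let $A_1,A_2,A_3$ be rational numbers with sum zero, having the signs of $a,b,c$. Then $A\in V$ if and only if $v_p(A)\in w_p+\Sigma$ for all primes $p$. The solutions with value $A$ form a computable finite union of families
$$
x_i=c_i\prod_{l=1}^s y_l^{h_{li}}\qquad (i=1,\dots,n),
$$
where the $y_l$ are arbitrary positive integers and $h_1,\dots,h_s$ generate the solutions in $\N^n$ of $\sum z_iu_i=0$.
\end{lemma}

\begin{proof}
A point is determined by its signs and its valuations. So $x$ is a solution with value $A$ if and only if $\sum_i v_p(x_i)u_i=v_p(A)-w_p$ for every $p$. These linear systems are homogeneous for all but finitely many $p$, and the standard fact applies to each of them.
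\end{proof}

It is therefore enough to decide whether $V$ is infinite, and to list $V$ when it is finite. Let $\mathcal N(\Sigma_j)$ be the set of positive integers all of whose prime exponents lie in $\Sigma_j$. This is the set of values of the monomial $\prod y_l^{s_l}$, where the $s_l$ generate $\Sigma_j$. The next lemma is a form of the reduction to independent monomials in \cite{GGW}.

\begin{lemma}\label{le:red}
One can compute finitely many triples $(a',b',c')$ of non-zero integers such that $V$ consists of the points $(a'X:b'Y:c'Z)$ with
\begin{equation}\label{eq:red}
a'X+b'Y+c'Z=0,\qquad X\in\mathcal N(\Sigma_1),\ Y\in\mathcal N(\Sigma_2),\ Z\in\mathcal N(\Sigma_3).
\end{equation}
\end{lemma}

\begin{proof}
By the standard fact, $\{m\in\N: me_j\in w_p+\Sigma\}=F_{pj}+\Sigma_j$ for a computable finite set $F_{pj}$. If $p\nmid abc$, we take $F_{pj}=\{0\}$. For each $p\mid abc$, choose an index $j$ and an element $f\in F_{pj}$, and put the factor $p^f$ into the $j$-th coefficient. Give the coefficients the signs of $a,b,c$. The possible choices produce our triples.

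By Lemma \ref{le:value}, every solution of \eqref{eq:red} gives a value. Conversely, write a value with coprime integer coordinates $A_j$. They are pairwise coprime, so for each $p$ there is an index $j$ with $v_p(A)=v_p(A_j)e_j$. Then $v_p(A_j)\in F_{pj}+\Sigma_j$, and the other two coordinates are prime to $p$. Hence $A$ comes from a solution of \eqref{eq:red}.
\end{proof}

\begin{lemma}\label{le:proj}
If \eqref{eq:main} is projective, then $\Sigma$ is a subgroup of finite index in $\Gamma$. Moreover, $m_j=g_j$ is the order of $e_j$ in $\Gamma/\Sigma$, and it divides the least common multiple of the other two orders. The set $V$ is the image of the positive rational points of a computable curve $\mathcal C$, whose genus $g$ satisfies $2-2g=|\Gamma/\Sigma|\,\chi$.
\end{lemma}

\begin{proof}
Since $e_1+e_2+e_3=0$, we have $\Gamma=\N e_1+\N e_2+\N e_3$. Hence $N\Gamma\subset\Sigma$ for $N=m_1m_2m_3$. If $u\in\Sigma$, then $-u=(N-1)u-Nu\in\Sigma$, so $\Sigma$ is a group. The assertions about the $m_j$ follow.

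Let $(\alpha_1',\beta_1',0)$ and $(\alpha_2',\beta_2',0)$ represent a basis of $\Sigma$. By Lemma \ref{le:value}, the values correspond to the positive rational points of the curve
$$
\mathcal C:\quad aX^{\alpha_1'}Y^{\alpha_2'}+bX^{\beta_1'}Y^{\beta_2'}+c=0,\qquad XY\neq0 .
$$
Over $\mathbb C$, this curve is the abelian cover with group $\Gamma/\Sigma$ of the line $A_1+A_2+A_3=0$ with three points removed. The loops around these points have classes $e_1,e_2,e_3$. So the cover is connected and has ramification indices $m_1,m_2,m_3$. The Riemann--Hurwitz formula gives the genus.
\end{proof}

\section{Powerful values of quadratic polynomials}\label{sec:pow}

\subsection{Powerful values in a residue class}

\begin{theorem}\label{th:pow}
Let $\Delta\neq0$, $M\geq1$, $k\geq1$ and $Z_0$ be integers. There are infinitely many integers $Z\equiv Z_0\pmod M$ such that, for every prime $q\nmid M$, the exponent $v_q(Z^2-\Delta)$ is even or at least $k$.
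\end{theorem}

As in \cite{McD,MW}, we move a solution of $Z^2-DX^2=\Delta$ by a unit until $X$ is divisible by the prime factors of $D$. This requires a unit whose coefficient of $\sqrt D$ is prime to these factors. The difficulty is to find such a $D$ for a prescribed norm and a prescribed residue class. We use a family of exponentially growing discriminants with explicit units, an idea that goes back to Shanks \cite{Sh}.

For an odd prime $q\mid D$, the formula $\lambda_q(x+x'\sqrt D)=x'/x \bmod q$ defines a homomorphism $\Z_q[\sqrt D]^\times\to\mathbb F_q$. A bar denotes conjugation.

\begin{lemma}\label{le:unit}
Suppose that $Z_0\neq0$. Suppose also that the set $S$ of prime divisors of $M$ consists of all primes up to some bound, and contains the prime divisors of $6\Delta$. Then there are a positive non-square integer $D$, an algebraic integer $\theta$ and a unit $\varepsilon$ in $F=\Q(\sqrt D)$ such that
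\begin{itemize}
\item[(i)] $\Nm\theta=\Delta$, $\ \Tr\theta\equiv2Z_0\pmod{2M}$, and $\Nm\varepsilon=1$;
\item[(ii)] if $q\notin S$ and $v_q(D)$ is odd, then $\theta,\varepsilon\in\Z_q[\sqrt D]^\times$ and $\lambda_q(\varepsilon)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate trace.} Put
$$
z=\prod_{p\in S}p^{v_p(2Z_0)},\qquad d=\frac{|\Delta|}{\gcd(\Delta,z^2)} .
$$
If $p\mid d$, then $v_p(\Delta)>2v_p(2Z_0)$. By its Newton polygon, $X^2-2Z_0X+\Delta$ then has a root in $\Z_p$ of valuation $v_p(z)$. By Dirichlet's theorem, there are arbitrarily large primes $\ell\notin S$ such that $T=z\ell$ satisfies
\begin{equation}\label{eq:T}
\begin{aligned}
T+\Delta/T&\equiv2Z_0\pmod{2M\Z_p}&&\text{for }p\mid d,\\
T&\equiv2Z_0\pmod{2M\Z_p}&&\text{for }p\in S,\ p\nmid d .
\end{aligned}
\end{equation}

Suppose first that $d=1$, so that $\Delta\mid T^2$. Take
$$
D=T^2-4\Delta,\qquad \theta=(T+\sqrt D)/2,\qquad \varepsilon=\theta/\bar\theta .
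$$
For large $\ell$, the integer $D$ is positive and not a square. The element $\varepsilon$ is a unit, because its norm is $1$ and its trace $T^2/\Delta-2$ is an integer. If $q\notin S$ divides $D$, then $q\nmid T$ and $\lambda_q(\varepsilon)=2/T\neq0$. This proves the lemma for $d=1$.

From now on let $d>1$. Then $z^2\neq4\Delta$, and we may also require that
\begin{equation}\label{eq:ell}
\ell\not\equiv1\pmod q\quad\text{for all primes } q\notin S \text{ dividing } z^2-4\Delta .
\end{equation}

\emph{Step 2: the construction.} Let $M'$ be the largest divisor of $2MT^2$ prime to $d$. Put $i=\varphi(M')$ and $r=d^i$, so that $r\equiv1\pmod{M'}$. Every prime factor of $i$ lies in $S\cup\{\ell\}$ or divides $\ell-1$. For a large integer $s$, to be chosen later, put
$$
w=r^s,\qquad y=\Delta w^2,\qquad P_\pm=T^2-(r\pm1)^2y,\qquad D=P_+P_- .
$$
The identity
$$
(r^2-1)^2D=\bigl((r^2-1)^2y-(r^2+1)T^2\bigr)^2-4r^2T^4
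$$
shows that $D$ is positive and not a square once $s$ is large. Put
$$
A=T^2-(r^2-1)y,\qquad B=T^2+(r^2-1)y,
$$
$$
\xi=\frac{A+\sqrt D}{2Tw},\qquad \omega=\frac{B+\sqrt D}{2Twr},\qquad
\eta=\frac{\xi}{\omega},\qquad \theta=\xi\eta^s,\qquad \varepsilon=(\theta/\bar\theta)^i\eta .
$$
We have $A^2-D=4T^2y$ and $B^2-D=4r^2T^2y$. Hence $\xi,\omega,\theta$ have norm $\Delta$, and $\eta,\varepsilon$ have norm $1$. Direct calculation also gives
\begin{equation}\label{eq:traces}
\Tr\xi=\frac Tw-\frac{(r^2-1)\Delta w}{T},\qquad
\Tr(\eta-1)=-\Nm(\eta-1)=\frac{(r-1)^2P_+}{rT^2}.
\end{equation}

\emph{Step 3: integrality and the trace.} We check, one prime at a time, that $\theta$ is integral, that $\varepsilon$ is a unit, and that (i) holds.

If $q\notin S\cup\{\ell\}$, then $q\nmid 2Twr\Delta$. So $\xi$ and $\omega$, and with them $\theta$ and $\varepsilon$, are units of $\Z_q[\sqrt D]$.

Let $p\in S\cup\{\ell\}$ with $p\nmid d$. Then $r-1\in2MT^2\Z_p$ and $T^2/\Delta\in\Z_p$. By \eqref{eq:traces}, $\Tr\xi\in T(1+2M\Z_p)$. Thus $\xi$ is integral at $p$. Also $\xi/\bar\xi$, whose trace is $(\Tr\xi)^2/\Delta-2$, is a unit at $p$. By \eqref{eq:traces} again, $(\eta-1)T/(r-1)$ has $p$-integral trace and norm. So $\eta$ is a unit congruent to $1$ modulo $2M$ in $\mathcal O_F\otimes\Z_p$. It follows that $\theta$ is integral at $p$, that $\varepsilon$ is a unit at $p$, and that $\Tr\theta\equiv T\pmod{2M\Z_p}$.

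Finally, let $p\mid d$. Then $D/T^4\in1+w^2\Z_p$. For $s\geq2$ we can therefore embed $F$ in $\Q_p$ so that $\sqrt D/T^2\in1+\frac12w^2\Z_p$. In this embedding, $w\xi/T$ and $wr\omega/T$ lie in the group $U=1+w\Z_p$. Hence
$$
\eta\in rU,\qquad \theta\in TU,\qquad \bar\theta\in(\Delta/T)U .
$$
So $\theta$ is integral at $p$, and $\Tr\theta\equiv T+\Delta/T\pmod{2M\Z_p}$ for large $s$. Moreover, $v_p(\theta/\bar\theta)=-v_p(d)$ and $v_p(\eta)=i\,v_p(d)$, so $v_p(\varepsilon)=0$. As $\Nm\varepsilon=1$, also $v_p(\bar\varepsilon)=0$.

Together with \eqref{eq:T}, this proves (i) for all large $s$.

\emph{Step 4: the primes at which (ii) can fail.} Since $r\equiv1\pmod{\ell^2}$, we have $v_\ell(P_+)=0$ and $v_\ell(P_-)=2$. So $v_\ell(D)$ is even. Let $q\notin S\cup\{\ell\}$ divide $P_\pm$, for one choice of sign. Then
$$
A\equiv\pm2(r\pm1)y,\qquad B\equiv2r(r\pm1)y\equiv\pm rA\pmod q .
$$
Since $\lambda_q(\xi)=1/A$ and $\lambda_q(\omega)=1/B$, we get
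$$
\lambda_q(\varepsilon)=\frac{2is+2i+1}{A}-\frac{2is+1}{B}=\pm\frac{L_\pm}{B},
\qquad L_\pm=2i(r\mp1)s+(r\mp1)+2ir .
$$
Call $s$ \emph{bad for} $q$ if $q$ divides $\gcd(P_+,L_+)$ or $\gcd(P_-,L_-)$. It remains to find a large $s$ that is not bad for any prime $q\notin S\cup\{\ell\}$.

Fix such a prime $q$ and a sign. Suppose that $L_\pm$, as a polynomial in $s$, vanishes identically modulo $q$. Then $q\mid i$ and $r\equiv\pm1\pmod q$. It follows that $q\mid\ell-1$, and so
$$
P_\pm\equiv T^2-4\Delta\equiv z^2-4\Delta\not\equiv0\pmod q
$$
by \eqref{eq:ell}. In all other cases, $q\mid L_\pm$ confines $s$ to at most one class modulo $q$. Also, $q\mid P_\pm$ confines $s$ to at most one class modulo $o_q$, the order of $r^2$ modulo $q$.

Thus the integers $s$ that are bad for $q$ lie in at most two classes modulo $q$, and in at most two classes modulo $qo_q$. Furthermore, if $s$ is bad for $q$, then $q\leq L_\pm\leq C_0s$ for one of the signs, with $C_0$ independent of $s$.

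\emph{Step 5: a sieve.} Let $R$ be large. The integers $s$ that are not bad for any $q\leq R$ have lower density at least
$$
\prod_{5\leq q\leq R}(1-2/q)\gg(\log R)^{-2}.
$$
The number of $s\leq N$ that are bad for some $q>R$ is at most
$$
\sum_{R<q\leq C_0N}\Bigl(\frac{2N}{qo_q}+2\Bigr)\leq 2N\sum_{q>R}\frac1{qo_q}+o(N).
$$
The primes with $o_q\leq t$ divide $\prod_{j\leq t}(r^{2j}-1)$, so there are $O(t^2)$ of them. In particular, only $O(x^{2/3})$ primes $q\leq x$ have $o_q\leq q^{1/3}$. Treating these primes and the others separately gives
$$
\sum_{q>R}\frac{1}{qo_q}=O(R^{-1/3}).
$$
For large $R$ this is less than the density above. Hence there are infinitely many suitable $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pow}]
For any prime $q\nmid M$, one of the classes $0,1$ modulo $q$ satisfies $Z^2\not\equiv\Delta$. By imposing such classes, we may enlarge $M$ and change $Z_0$ so that Lemma \ref{le:unit} applies. If $\varepsilon=\pm1$, then (ii) shows that no $q\notin S$ has $v_q(D)$ odd. In that case we replace $\varepsilon$ by any unit of norm $1$ and infinite order. Write
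$$
\theta\varepsilon^j=Z_j+X_j\sqrt D,\qquad\text{so that}\qquad Z_j^2-\Delta=DX_j^2 .
$$
The order $L$ of $(\mathcal O_F/2M\mathcal O_F)^\times$ is composed of primes dividing $p(p^2-1)$ for $p\in S$. All these primes lie in $S$. If $L\mid j$, then $Z_j$ is an integer congruent to $Z_0$ modulo $M$.

Let $q\notin S$. If $v_q(D)$ is even, so is $v_q(DX_j^2)$. If $v_q(D)$ is odd, consider the group
$$
G=\Z_q[\sqrt D]^\times/(\Z_q+q^k\Z_q\sqrt D)^\times .
$$
It is represented by the elements $1+x\sqrt D$ with $x$ modulo $q^k$, so it has order $q^k$. Since $q\geq5$ and $q\mid D$, the binomial theorem shows that raising a unit to the $q$-th power increases the valuation of its coefficient of $\sqrt D$ by exactly one. As $\lambda_q(\varepsilon)\neq0$, the class of $\varepsilon$ generates $G$. Hence $v_q(X_j)\geq k$ for all $j$ in one class modulo $q^k$.

These finitely many conditions on $j$ have coprime moduli. So infinitely many $j$ satisfy them all, and $|Z_j|\to\infty$.
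\end{proof}

\begin{corollary}\label{co:pow}
Let $f\in\Z[x]$ be quadratic with non-zero discriminant. Then $|f(x)|$ is powerful for infinitely many integers $x$ if and only if, for every prime $p$, some integer $x$ has $v_p(f(x))\neq1$. In particular, $x^2+k$ is powerful infinitely often for every integer $k$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Conversely, write $f=ax^2+bx+c$, so that $4af=(2ax+b)^2-\Delta$. Choose $x_0$ with $v_p(f(x_0))\neq1$ for all $p\mid2a$. Apply Theorem \ref{th:pow} with $k=2$, $M=|2a|^3$ and $Z_0=2ax_0+b$.
\end{proof}

\subsection{A local-global principle}

\begin{proposition}\label{pr:local}
Let $a,b,c$ be non-zero integers with $ab<0$, and let $m_2<\infty$. Suppose that either $m_1=1$, or $m_1=m_2=2$ and $g_1=1$. Let $k$ be the least odd element of $\Sigma_1$, and put $R=|abc|^{k+1}$. Then
\begin{equation}\label{eq:aff}
aX+bY+c=0,\qquad X\in\mathcal N(\Sigma_1),\ Y\in\mathcal N(\Sigma_2),
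\end{equation}
has infinitely many solutions if it has a solution modulo $R$, and none otherwise.
\end{proposition}

\begin{proof}
Let $(X_0,Y_0)$ be a solution modulo $R$. For $y\equiv1\pmod R$ with $|y|$ large, put
$$
Y=Y_0|y|^{m_2}\in\mathcal N(\Sigma_2),\qquad X=-(bY+c)/a ,
$$
where we take $y>0$ if $m_1=1$. Then $X$ is a positive integer, congruent to $X_0$ modulo $|abc|^k$. If $m_1=1$, there is nothing more to prove.

Otherwise $m_2=2$, and $\Sigma_1$ contains all even numbers and all numbers at least $k$. If $p\mid abc$, then $v_p(X)=v_p(X_0)$ or $v_p(X)\geq k$, so $v_p(X)\in\Sigma_1$. If $p\mid Y_0$ and $p\nmid abc$, then $p\nmid X$. For the remaining primes, put $Z=bY_0y$ and note that
$$
Z^2+bcY_0=-abY_0X .
$$
Theorem \ref{th:pow}, with $\Delta=-bcY_0$, $M=|b|Y_0R$ and $Z_0=bY_0$, gives infinitely many $y$ for which $X\in\mathcal N(\Sigma_1)$.
\end{proof}

\section{Generalized Fermat equations of signature $(2,4,6)$}\label{sec:fermat}

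A triple of coprime non-zero integers with $A_1+A_2+A_3=0$ has \emph{type $(\mu_1,\mu_2,\mu_3)$ outside} a set $S$ of primes if $\mu_j\mid v_p(A_j)$ for all $j$ and all $p\notin S$.

\begin{theorem}\label{th:246}
There is an algorithm that, given a finite set $S$, lists all triples of type $(2,4,6)$ outside $S$. The same holds for the types $(2,6,6)$, $(3,4,4)$ and $(3,6,6)$.
\end{theorem}

Let $\mathcal B$ be the quaternion algebra over $\Q$ of discriminant $6$. Let $\mathcal X$ be the Shimura curve over $\Q$ that classifies abelian surfaces with an action of a maximal order of $\mathcal B$. We write $h_F$ for the stable Faltings height. We need the following known results.

\begin{itemize}
\item[(F1)] The quotient of $\mathcal X$ by its Atkin--Lehner involutions is $\mathbb P^1_\Q$. It is uniformized by the triangle group $(2,4,6)$, and we place the elliptic points of orders $2,4,6$ at $0,1,\infty$. It has only finitely many rational CM points. See \cite{El}.

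\item[(F2)] Fix a Galois cover of $\mathbb P^1$ over a number field, branched only at $0,1,\infty$, with indices $2,4,6$. There is a finite set $S_0$ with the following property. If a triple has type $(2,4,6)$ outside $S$, then the points above $t=-A_1/A_3$ are defined over a field of bounded degree, unramified over $\Q$ outside $S\cup S_0$. This is Beckmann's theorem, as used in \cite[Section 3]{DG}.

\item[(F3)] Let $\mathcal A/\overline\Q$ be an abelian surface with endomorphism algebra $\mathcal B$, which is $\mathcal B$-equivariantly isogenous to each of its Galois conjugates. Then there is a newform $f$ of weight two whose abelian variety $A_f$ is isogenous over $\overline\Q$ to a power of $\mathcal A$. This combines Pyle \cite{Py}, Ribet \cite{Ri} and Serre's conjecture \cite{KW}. By Faltings's isogeny theorem \cite{Fa}, the conclusion then holds for every twist of $f$ by a Dirichlet character.

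\item[(F4)] Given $N$ and a number field $K$, one can compute a bound on $h_F(\mathcal A)$ for all $\mathcal A/K$ with good reduction everywhere that are isogeny factors of $J_1(N)$ over $\overline\Q$. This follows from Javanpeykar's bound on the height of $J_1(N)$ \cite{Ja} and from isogeny estimates \cite[Lemma 2.2]{Al}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:246}]
Let $\mathcal Y$ be a geometric component of the fine moduli curve with full level $35$ structure. It is a projective curve, and a Galois cover of $\mathbb P^1$ as in (F2). We include $5$ and $7$ in $S_0$.

A triple of type $(2,4,6)$ gives a point of $\mathcal Y$ above $t=-A_1/A_3$, and hence an abelian surface $\mathcal A$ over a field $K$. The degree of $K$ is at most an absolute constant $D_0$, and $K$ is unramified outside $S'=S\cup S_0$. By Hermite's theorem, $K$ belongs to a computable finite list. Surfaces with an action of $\mathcal B$ have potentially good reduction. As the $35$-torsion is rational, $\mathcal A$ has good reduction at every prime of $K$.

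The Hodge bundle is ample on $\mathcal Y$. Faltings's comparison of heights \cite{Fa} therefore gives absolute constants $c_1,c_2$ with
\begin{equation}\label{eq:height}
h(t)\leq c_1h_F(\mathcal A)+c_2 .
\end{equation}
It remains to bound $h_F(\mathcal A)$. By (F1), we may assume that $\mathcal A$ has no complex multiplication. Since $t$ is rational, each Galois conjugate of $\mathcal A$ is its image under an Atkin--Lehner involution or the identity. So (F3) provides a newform $f$. We will show that some twist of $f$ has bounded level.

Fix a prime $p$, and choose $\ell\in\{5,7\}$ different from $p$. The rational $\ell$-adic Tate module of $\mathcal A$ is $\rho\oplus\rho$, where $\rho$ is a two-dimensional representation of $G_K$. By Faltings's theorem, $\rho$ is absolutely irreducible on every open subgroup. An $\ell$-adic representation $\rho_f$ of $f$ agrees with $\rho$ on an open normal subgroup of $G_K$. By Schur's lemma, $\rho_f|_{G_K}$ is a twist of $\rho$ by a character.

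Let $I_p\subset G_\Q$ be an inertia group at $p$. Since $\rho$ is unramified above $p$, the group $I_p\cap G_K$ acts by scalars in $\rho_f$. Hence the projective image of $I_p$ has order at most $D_0$, and it is trivial if $p\notin S'$.

A Dirichlet character can be prescribed independently on finitely many inertia groups, and made unramified elsewhere. If $p\notin S'$, the local representation has abelian image, and a twist makes it unramified. If $p\in S'$, a twist makes $\det\rho_f|_{I_p}$ of order dividing $2(p-1)$. The image of $I_p$ then has order at most $4(p-1)D_0$, which gives a computable bound on its Artin conductor.

By Carayol's theorem \cite{Car}, the level of the twisted newform divides an integer $N$ computable from $S$. Thus $\mathcal A$ is an isogeny factor of $J_1(N)$, and (F4) and \eqref{eq:height} bound $h(t)$. We list all rational numbers up to this height and test them. The data $S_0,D_0,c_1,c_2$ and the rational CM points do not depend on the input, so they are a fixed part of the algorithm. We do not compute them.

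For the other types, we use the identity
$$
(A_2-A_3)^2-A_1^2+4A_2A_3=0 .
$$
Apart from the case $A_2=A_3$, it sends a triple of type $(\mu,\nu,\nu)$ outside $S$ to a triple of type $(2,2\mu,\nu)$ outside $S\cup\{2\}$, after a power of $2$ is removed. This map has degree two. It takes $(2,6,6)$ to $(2,4,6)$, takes $(3,4,4)$ to $(2,6,4)$, and takes $(3,6,6)$ to $(2,6,6)$.
\end{proof}

\section{An algorithm for solving three-monomial equations}\label{sec:alg}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:value}, it suffices to determine $V$.

(a) Two of the unknowns in \eqref{eq:red} equal $1$, and the equation determines the third.

(b) After reordering the monomials, Lemma \ref{le:red} leaves finitely many equations of the form \eqref{eq:aff}. If $ab>0$ in such an equation, a finite search solves it. So let $ab<0$.

If $\chi^*<0$, then $g_1,g_2\geq2$, and they are not both $2$. Every solution has $X=x^{g_1}$ and $Y=y^{g_2}$. By Baker's theorem \cite{Ba}, the equation $ax^{g_1}+by^{g_2}+c=0$ has finitely many integer solutions, and they can be listed; see \cite[Section 2.1]{GGW}. We test each of them.

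If $\chi\geq0$, then either one of $m_1,m_2$ equals $1$, or $m_1=m_2=2$. If $m_1=m_2=g_1=g_2=2$, we have the generalized Pell equation $ax^2+by^2+c=0$, whose solution is classical. In every other case, Proposition \ref{pr:local} applies, possibly after interchanging $X$ and $Y$. Its congruence can be tested, because each $\mathcal N(\Sigma_j)$ is the set of values of a monomial.

(c) The curve $\mathcal C$ of Lemma \ref{le:proj} has genus $0$. The Hasse--Minkowski theorem decides whether its smooth projective model has a rational point. If not, $V$ is empty. If so, the rational points can be parametrized and are dense among the real points. Since $a,b,c$ are not all of the same sign, $\mathcal C$ has positive real points. Hence $V$ is infinite.

(d) By Lemma \ref{le:value}, a value written with coprime coordinates has type $(m_1,m_2,m_3)$ outside the prime divisors of $abc$. We list the candidates by Theorem \ref{th:246} and test them by Lemma \ref{le:value}.
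\end{proof}

The proof also describes infinite solution sets. The set $V$ is given by finitely many points, polynomial families, Pell sequences or rational parametrizations, and Lemma \ref{le:value} gives the solutions above each value. The one exception is the affine case with $m_1=m_2=2$ and $g_1g_2<4$. There $V$ is a union of Pell families indexed by the squarefree parts of $X$ and $Y$. This case does not occur in two variables.

\begin{proof}[Proof of Theorem \ref{th:cond}]
We first claim that $\chi<0$ implies $\chi\leq-1/6$. This is clear if some $m_j$ is infinite. In the projective case, let $m_1\leq m_2\leq m_3$. If $-1/6<\chi<0$, then $(m_1,m_2)$ is one of $(2,3)$, $(2,4)$, $(3,3)$, $(2,5)$. By the divisibility in Lemma \ref{le:proj}, the first three force $\chi\geq0$. The last forces $m_3=10$ and $\chi=-1/5$. This proves the claim.

Let $\chi<0$. Write a value with coprime coordinates $A_j$, and put $H=\max|A_j|$. A prime $p\nmid abc$ that divides $A_j$ does so at least $m_j$ times. Hence
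$$
\operatorname{rad}(A_1A_2A_3)\leq|abc|\,H^{1+\chi}\leq|abc|\,H^{5/6}.
$$
By \eqref{eq:abc}, $H^{1-5\kappa/6}\leq C|abc|^\kappa$, so $V$ can be listed. Together with Theorem \ref{th:main}, this solves all equations except the projective ones with $\chi=0$.

An equation without a constant monomial has the solution $x_1=\dots=x_n=0$. If the $j$-th monomial is constant, then $\Sigma_j=\{0\}$ and the equation is not projective. This proves the first assertion.

In the remaining case, $\mathcal C$ has genus $1$. Its smooth model has a geometric automorphism of order $3$, $4$ or $6$ with a fixed point. So its Jacobian has $j$-invariant $0$ or $1728$. If the Tate--Shafarevich group is finite, descent decides whether this model has a rational point, and computes generators of the Mordell--Weil group; see \cite{Po}.

If there are finitely many rational points, we test them. If there are infinitely many, they are dense in each real component that they meet, and the generators show which components these are. So we can decide whether there are positive rational points.
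\end{proof}

\subsection{Examples}

Let $k\geq3$ be odd and $abc\neq0$. By Proposition \ref{pr:local}, the equation
$$
ax^2y^k+bz^2+c=0
$$
has infinitely many integer solutions as soon as it has a solution modulo $|abc|^{k+1}$. Here the sign of $y$ is chosen so that the first two terms have opposite signs.

Six families of quartic equations are singled out in \cite{GGW} as the simplest difficult ones. Two of them are
$$
ax^2y^2+bz+cxz^2=0\qquad\text{and}\qquad ay+bx^2y^2+cxz^2=0 .
$$
For both, the three monoids $\Sigma_j$ are $\{0\}$, $2\N$ and $2\N+3\N$, in some order. So both are affine with $\chi=0$, and Theorem \ref{th:main}(b) solves them for all coefficients.

Part (d) covers, for all coefficients, the equations
$$
ax^2+by^6+cz^6=0,\qquad ax^4+bxy^3+cz^4=0,\qquad ax^4+bx^2y^2+cyz^3=0 .
$$
Their signatures are $(2,6,6)$, $(12,3,4)$ and $(6,6,3)$. They amount to finding the rational points on curves of genus $2$, $3$ and $2$.

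\subsection{Random equations}

Following \cite{GGW}, choose all exponents independently and uniformly in $\{0,\dots,d\}$. For fixed $d\geq1$, each $u_i$ equals $e_1$ with probability at least $(d+1)^{-3}$. So the probability that some $m_j=1$ tends to $1$ as $n\to\infty$. For large $d$ we have exact formulas. Put
$$
\sigma_n=\frac1{\zeta(n-1)},\qquad \tau_n=\frac1{\zeta(n)\zeta(n-1)},
$$
$$
W_n=1-\frac{n}{2^{n-1}},\qquad H_n=\frac{n-3}{2^n}+\frac1{3^{n-1}} .
$$

\begin{proposition}
Fix $n\geq3$, and let $d\to\infty$. The probability that some $m_j=1$ tends to
$$
p_n=W_n(3\sigma_n-2\tau_n).
$$
The probability that one of (a), (b), (c) in Theorem \ref{th:main} holds tends to
$$
r_n=1-W_n\bigl(1-3\sigma_n+(2-4^{-n})\tau_n\bigr)-H_n\bigl(2\sigma_n-(1-2^{-n}-4^{-n})\tau_n\bigr).
$$
Both limits tend to $1$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The limiting law of $u_i/d$ has a density, and is invariant under negation and under permutations of the $e_j$. Parametrize directions by $\mathbb R/\Z$ so that they are uniformly distributed. Then opposite directions differ by $1/2$, and the $e_j$ are $1/3$ apart.

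For $t\leq1/2$, all $n$ directions lie in some arc of length $t$ with probability $nt^{n-1}$. The position of the shortest such arc is uniform. So the equation is projective with limiting probability $W_n$, as in Wendel's theorem \cite{We}. It is affine with limiting probability
$$
\int_{1/3}^{1/2}3\Bigl(t-\frac13\Bigr)\,n(n-1)t^{n-2}\,dt=H_n .
$$

Let $L$ be the group generated by the $u_i$. Failure to span $\Gamma/p\Gamma$ is a condition of codimension $n-1\geq2$. By Ekedahl's sieve \cite{Ek}, $L$ equals a given subgroup $L_0$ of finite index with limiting probability $[\Gamma:L_0]^{-n}\tau_n$, independently of the directions. These probabilities add up to $1$.

Exactly one subgroup of each index contains $e_j$. So $e_j\in L$ has limiting probability $\zeta(n)\tau_n=\sigma_n$. Any two of the $e_j$ generate $\Gamma$, so some $e_j$ lies in $L$ with limiting probability $3\sigma_n-2\tau_n$.

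In the projective case $\Sigma=L$. By Lemma \ref{le:proj}, $\chi>0$ means that some $e_j$ lies in $L$, or that $L=2\Gamma$.

In the other cases, outside an event whose probability tends to $0$, some linear form of norm $1$ exceeds $\sqrt d$ on all the $u_i$. Then every $m_j\gg\sqrt d$, so $\chi<0$. Outside another such event, each $e_j$ in the cone of the $u_i$ is interior to it, and $g_j$ is then the order of $e_j$ in $\Gamma/L$. For an affine equation with $m_3=\infty$, the inequality $\chi^*\geq0$ therefore means that $e_1\in L$, or $e_2\in L$, or $L=2\Gamma$, or $L=2\Gamma+\Z e_3$. This has limiting probability $2\sigma_n-\tau_n+(4^{-n}+2^{-n})\tau_n$. Both formulas follow.
\end{proof}

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $3$ & $4$ & $5$ & $10$\\ \hline
experiment in \cite{GGW}, $d=10^5$ & $0.202$ & $0.466$ & $0.676$ & $0.979$\\
$p_n$ & $0.203$ & $0.479$ & $0.680$ & $0.980$\\
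$r_n$ & $0.868$ & $0.887$ & $0.920$ & $0.993$\\ \hline
\end{tabular}
\end{center}

In this model, most of the difference between $r_n$ and $p_n$ comes from the easy case (a). Part (d) is not counted in $r_n$.

\section{Conclusions}\label{sec:concl}

The algorithm of \cite{GGW} extends from two variables to any number of variables, with two classes of exceptions.

The first class consists of the affine equations with $\chi<0\leq\chi^*$. It contains $x^3y^2=z^3+2$, whose finiteness is a case of a conjecture of Schinzel and Tijdeman \cite{ST}, and is listed as open in \cite{Gr}.

The second class consists of the projective equations with $\chi\leq0$ that are not covered by Theorem \ref{th:main}(d). It contains $ax^m+by^m+cz^m=0$ for every $m\geq3$ not divisible by $6$. Solving it would thus require deciding whether diagonal plane curves of these degrees have non-trivial rational points.

We can solve these two classes only under the hypotheses of Theorem \ref{th:cond}.

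\begin{thebibliography}{99}
\bibitem{Al} L. Alp\"oge, Modularity and effective Mordell I, arXiv:2109.07917.
\bibitem{Ba} A. Baker, Bounds for the solutions of the hyperelliptic equation, Proc. Cambridge Philos. Soc. 65 (1969), 439--444.
\bibitem{Cam} F. Campana, Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques, Manuscripta Math. 117 (2005), 429--461.
\bibitem{Car} H. Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 409--468.
\bibitem{DG} H. Darmon, A. Granville, On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$, Bull. London Math. Soc. 27 (1995), 513--543.
\bibitem{DDL} J.-M. De Koninck, N. Doyon, F. Luca, Powerful values of quadratic polynomials, J. Integer Seq. 14 (2011), Article 11.3.3.
\bibitem{Ek} T. Ekedahl, An infinite version of the Chinese remainder theorem, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.
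\bibitem{El} N. Elkies, Shimura curve computations, Lecture Notes in Comput. Sci. 1423 (1998), 1--47.
\bibitem{Fa} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, Invent. Math. 73 (1983), 349--366.
\bibitem{Gr} B. Grechuk, A systematic approach to Diophantine equations: open problems, arXiv:2404.08518.
\bibitem{GGW} B. Grechuk, T. Grechuk, A. Wilcox, Diophantine equations with three monomials, J. Number Theory 253 (2023), 69--108.
\bibitem{GS} F. Grunewald, D. Segal, On the integer solutions of quadratic equations, J. Reine Angew. Math. 569 (2004), 13--45.
\bibitem{Ja} A. Javanpeykar, Polynomial bounds for Arakelov invariants of Belyi curves, Algebra Number Theory 8 (2014), 89--140.
\bibitem{vK} R. von K\"anel, Modularity and integral points on moduli schemes, arXiv:1310.7263.
\bibitem{KW} C. Khare, J.-P. Wintenberger, Serre's modularity conjecture I, II, Invent. Math. 178 (2009), 485--586.
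\bibitem{McD} W. L. McDaniel, Representations of every integer as the difference of powerful numbers, Fibonacci Quart. 20 (1982), 85--87.
\bibitem{MW} R. A. Mollin, P. G. Walsh, Proper differences of nonsquare powerful numbers, C. R. Math. Rep. Acad. Sci. Canada 10 (1988), 71--76.
\bibitem{Po} B. Poonen, Computing rational points on curves, in: Number Theory for the Millennium III, A K Peters, 2002, 149--172.
\bibitem{Py} E. Pyle, Abelian varieties over $\Q$ with large endomorphism algebras and their simple components over $\overline\Q$, Progr. Math. 224 (2004), 189--239.
\bibitem{Ri} K. Ribet, Abelian varieties over $\Q$ and modular forms, Progr. Math. 224 (2004), 241--261.
\bibitem{ST} A. Schinzel, R. Tijdeman, On the equation $y^m=P(x)$, Acta Arith. 31 (1976), 199--204.
\bibitem{Sh} D. Shanks, On Gauss's class number problems, Math. Comp. 23 (1969), 151--163.
\bibitem{We} J. G. Wendel, A problem in geometric probability, Math. Scand. 11 (1962), 109--111.
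\end{thebibliography}

\end{document}
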